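\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Mbar}{\overline{M}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tb}{\widetilde{\beta}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Heights of rational curves on $K3$ surfaces]
{Heights of rational curves on $K3$ surfaces and modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how the rational curves counted by the Yau-Zaslow formula
move in a complete 1-parameter family of $K3$ surfaces. The height of
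a rational curve is shown to be a sum of non-negative local terms,
one for each node of each degenerate member.

Our main result is a universal law for the mean height. In a large
class $\beta$, the mean is asymptotic to
$\frac{\lambda}{\pi\sqrt2}|\beta|\log|\beta|$, where $\lambda$ is the
degree of the Hodge bundle. The constant depends neither on the
polarization nor on the Picard lattice. As a consequence, the ratio of
height to degree is unbounded on the integral rational curves of every
non-isotrivial smooth projective family of Picard rank at least 2.

The proof combines the WDVV relation with the modularity of the
Yau-Zaslow and Noether-Lefschetz series.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection{Rational curves}
Let $S$ be a complex projective $K3$ surface. For a nonzero effective
class $\alpha\in\Pic(S)$, let
$$n_\alpha=\int_{[\Mbar_0(S,\alpha)]^{\red}}1$$
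be the reduced genus 0 Gromov-Witten invariant. We set $n_\alpha=0$
for all other classes. Define integers $N(2j)$ by
$$\sum_{j}N(2j)\,q^j=\frac{1}{q\prod_{i\geq1}(1-q^i)^{24}}\,.$$
For effective $\alpha$, the Yau-Zaslow formula \cite{YZ} reads
\begin{equation}\label{yz}
n_\alpha=\sum_{k\mid\alpha}\frac1{k^3}\,
N\Big(\frac{\lan\alpha,\alpha\ran}{k^2}\Big)\,.
\end{equation}
Proofs are given in \cite{Be,BL} for primitive classes and in
\cite{KMPS} in general. Extensions to higher genus are the subject of
\cite{MPT,OP,PT}.

These formulas count the curves but do not locate them. The location
matters: for example, the sum of the rational curves is the divisor
used in \cite{AE} to compactify the moduli of $K3$ surfaces. In a
family, the first numerical measure of the location of a curve is its
height.

\subsection{Families}\label{fam}
Throughout the paper,
$$\epsilon\colon X\to T$$
is a smooth proper family of $K3$ surfaces over a nonsingular,
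complete, connected complex curve. The total space may be an algebraic
space. Lefschetz pencils provide examples after base change and small
resolution \cite{MP}. We assume the family is not isotrivial, so
$$\lambda=\deg\,\epsilon_*\Omega^2_{X/T}>0\,.$$

Let $\Lambda$ be the Picard lattice of the geometric generic fiber, and
let $\rho$ be its rank. After a finite base change, every element of
$\Lambda$ comes from a line bundle on $X$, and we assume this is the
case. A class $\beta\in\Lambda_\RR$ is {\em positive} if $\beta$ is nef
on every fiber and $\lan\beta,\beta\ran>0$. We then write
$$|\beta|=\lan\beta,\beta\ran^{1/2}\,.$$
We assume $\Lambda$ contains a positive class.

\subsection{Heights}
Let $F$ be the class of a fiber of $\epsilon$. The divisor classes on
$X$ which restrict to a positive class $\beta$ differ by multiples of
$F$. Exactly one of them, $\tb$, satisfies $\tb^3=0$. Define
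$$\theta_\beta=\frac1{21}\left(c_2(T_{X/T})-
\frac{3\,\tb^{2}}{\lan\beta,\beta\ran}\right)\in H^4(X,\RR)\,.$$
The class $\theta_\beta$ has degree 1 on the fibers and depends only on
the ray through $\beta$.

Let $C$ be an effective divisor of positive class $\beta$ on the
geometric generic fiber. Choose a finite cover $T'\to T$ over which $C$
is defined, and let $\overline C\subset X\times_TT'$ be the closure.
The {\em height} of $C$ is
$$\hgt(C)=\frac{1}{\deg(T'/T)}\int_{\overline C}\theta_\beta\,.$$
Up to an additive constant, $\hgt(C)$ is the usual Weil height of the
point $C$ in its linear system.

For a class $\alpha\in\Pic(X_t)$ on any fiber, let
$$r(\alpha)=\frac{\lan\alpha,\beta\ran^2}{\lan\beta,\beta\ran}
-\lan\alpha,\alpha\ran\,.$$
By the Hodge index theorem, $r(\alpha)\geq0$, with equality only if
$\alpha$ is proportional to $\beta$. Also, $r(\alpha)=r(\beta-\alpha)$.

Suppose $C$ is an integral rational curve. For suitable $T'$, the
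normalization of $C$ extends to a family of stable maps $\cC\to X$ over
$T'$. A node $\nu$ of a fiber of $\cC\to T'$ has a local equation
$uv=t^{\tau(\nu)}$ and cuts the fiber into two parts of classes
$\alpha_\nu$ and $\beta-\alpha_\nu$.

\begin{thm}\label{local}
The height of an integral rational curve of positive class is
$$\hgt(C)=\frac1{21\deg(T'/T)}\sum_\nu\tau(\nu)\,r(\alpha_\nu)\,.$$
\end{thm}

In particular, $\hgt(C)\geq0$.

\subsection{Noether-Lefschetz numbers}
Let $\beta\in\Lambda$ be positive. The geometric generic fiber carries
finitely many divisors $C$ of class $\beta$ with only rational
components. The reduced class gives each a weight $w(C)\in\QQ$, and the
weights add up to $n_\beta$. They are non-negative if $\beta$ is
primitive, see Section \ref{weights}. The {\em mean height} is
$$\mathsf{h}(\beta)=\frac1{n_\beta}\sum_Cw(C)\hgt(C)\,.$$

To evaluate $\mathsf{h}(\beta)$, we require a list $\cA$ of all the
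curve classes in the family. The elements of $\cA$ are of two types,
and each has a multiplicity $e(\alpha)$.
\begin{enumerate}
\item[(i)] A point $t\in T$ together with a class
$\alpha\in\Pic(X_t)\setminus\Lambda$. Here, $e(\alpha)>0$ is the order
of vanishing at $t$ of the period of the holomorphic 2-form over
$\alpha$.
\item[(ii)] A class $\alpha\in\Lambda$. Here, $e(\alpha)=-\lambda$.
\end{enumerate}
Sums of these multiplicities are the Noether-Lefschetz numbers of
\cite{KMPS,MP}.

\begin{thm}\label{exact}
For positive $\beta\in\Lambda$,
$$n_\beta\,\mathsf{h}(\beta)=\frac1{42}\sum_{\alpha\in\cA}
e(\alpha)\,r(\alpha)\,\lan\alpha,\beta-\alpha\ran\,
n_\alpha\,n_{\beta-\alpha}\,.$$
\end{thm}

\subsection{Large classes}
Let $K\subset\Lambda_\RR$ be a compact set of positive classes of norm
1. Our main result is the following law.

\begin{thm}\label{main}
For $\beta\in\Lambda$ with $\beta/|\beta|\in K$,
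$$\mathsf{h}(\beta)=\frac{\lambda}{\pi\sqrt2}\,|\beta|\log|\beta|
+O(|\beta|)\,.$$
The implied constant depends only on the family and on $K$.
\end{thm}

For example, if $H$ is a quasi-polarization of degree $2g-2$, then
$$\mathsf{h}(mH)=\frac{\lambda\sqrt{g-1}}{\pi}\,m\log m+O(m)\,.$$
Replacing $\theta_\beta$ by any fixed class of fiber degree 1 changes
the heights by $O(|\beta|)$. Hence, the leading term does not depend on
our normalization.

The logarithm comes from an exact balance of exponents. The Yau-Zaslow
numbers contain a factor $|\alpha|^{-27/2}$ determined by the weight 12
of the discriminant form. The Noether-Lefschetz numbers supply
$|\alpha|^{21/2}$, where 21 is the rank of the primitive cohomology.
The factors $r(\alpha)$ and $\lan\alpha,\beta-\alpha\ran$ each supply
one more power, and
$$-\tfrac{27}{2}+\tfrac{21}{2}+2=-1\,.$$
So splittings of all scales contribute equally.

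Theorem \ref{main} has a consequence which does not involve virtual
classes. Suppose $X$ is projective, and let $H$ be an ample line bundle
of degree $2g-2$ on the fibers. For a curve $C$ on the geometric
generic fiber, let
$$\deg C=\lan H,C\ran\,,\qquad
\hgt_H(C)=\frac1{\deg(T'/T)}\int_{\overline C}H^2\,.$$

\begin{cor}\label{unb}
If $X$ is projective and $\rho\geq2$, there are integral rational
curves $C_j$ on the geometric generic fiber with $\deg C_j\to\infty$
and
$$\liminf_{j\to\infty}\frac{\hgt_H(C_j)}{\deg C_j\cdot\log\deg C_j}
\ \geq\ \frac{\lambda\sqrt{g-1}}{\pi}\,.$$
\end{cor}

Rational curves on $K3$ surfaces are often compared to torsion points
on abelian varieties. Torsion points have bounded height. By Corollary
\ref{unb}, the heights of rational curves are unbounded even after
division by the degree.

\subsection{Earlier work and open questions}
The idea of pushing the WDVV relation forward to powers of the
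universal $K3$ surface is due to R.~Pandharipande and Q.~Yin
\cite{PY}. Theorem \ref{exact} is, in substance, a numerical form of
their relation. For Theorem \ref{local}, we apply the same idea to an
arbitrary 1-cycle in place of the reduced class. Projectors of the type
used in Section \ref{proj} appear in \cite{BV,V}. The new content lies
mainly in Theorem \ref{main} and Corollary \ref{unb}.

A logarithmic law for heights of Hecke correspondences was found by
P.~Cohen \cite{Co} and P.~Autissier \cite{Au}. There the logarithm is
an arithmetic effect, while here it occurs already over complex
function fields. The existence of infinitely many rational curves on
every complex projective $K3$ surface is proven in \cite{CGL}.

We fall short of the natural goal, which is to find the limiting
distribution of the rational curves: only their total height is
determined here. We have not proven the weights are non-negative in
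imprimitive classes, so Corollary \ref{unb} is left open for $\rho=1$.
Families with degenerations of types II and III are not treated.

\subsection{Plan of the paper}
Theorem \ref{local} is derived from the WDVV relation in Section
\ref{wdvv}. In Section \ref{redd}, we pass to the reduced class, prove
Theorem \ref{exact}, and test the formula on a pencil of quartics. The
required estimates for modular forms are collected in Section
\ref{modd}. Theorem \ref{main} and Corollary \ref{unb} are proven in
Section \ref{large}.

\section{The WDVV relation}\label{wdvv}

\subsection{Nodes}
Fix a positive class $\beta\in\Lambda$. Let $M_n$ be the moduli space
of $n$-pointed genus 0 stable maps of class $\beta$ to the fibers of
$\epsilon$, and let $M=M_0$. The forgetful map
$$\phi_n\colon M_n\to M$$
is flat of relative dimension $n$.

Let $\mathsf{N}$ be the moduli space of unpointed stable maps together
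with a node and an ordering of the two sides. The map
$\mathsf{N}\to M$ is a base change of the gluing map of prestable
curves, which is unramified of codimension 1 between nonsingular
stacks. We therefore have a Gysin map
$$\iota^!\colon A_1(M)_\QQ\to A_0(\mathsf{N})_\QQ\,.$$
Let $\alpha$ and $\alpha'=\beta-\alpha$ be the classes of the first and
second sides. The functions
$$r=r(\alpha),\qquad d=\lan\alpha,\beta\ran,\qquad
d'=\lan\alpha',\beta\ran$$
are locally constant on $\mathsf{N}$.

\begin{prop}\label{cycle}
For every $\zeta\in A_1(M)_\QQ$,
$$\int_{\phi_1^*\zeta}\ev^*\theta_\beta=
\frac1{42}\int_{\iota^!\zeta}r\,.$$
\end{prop}

\subsection{A projector}\label{proj}
By linearity, we may assume $\zeta$ is given by a family of stable maps
over a nonsingular complete curve $T'$. The general domain may be
nodal, and $T'\to T$ may be constant. Let
$$f\colon\cC\to X'=X\times_TT'$$
be the family. We pull back $\tb$ and $\theta_\beta$ to $X'$ without
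changing notation.

The cycle $R=f_*[\cC]$ is a divisor on $X'$, flat over $T'$, of class
$\beta$ on the fibers. Since the fibers are irreducible,
\begin{equation}\label{Rclass}
[R]=\tb+\mu F
\end{equation}
for some $\mu\in\QQ$. On the fiber powers of $X'$ over $T'$, a
subscript $i$ denotes pull-back from the $i^{th}$ factor. Evaluation at
the markings pushes $\phi_n^*\zeta$ forward to
\begin{equation}\label{push}
R_1\cdots R_n\,.
\end{equation}
Indeed, the two cycles agree over the generic point of $T'$, and
neither has a vertical component.

Let $\Delta$ be the diagonal of $X'\times_{T'}X'$, and define
$$\delta=[\Delta]-\frac{\tb_1^2+\tb_1\tb_2+\tb_2^2}
{\lan\beta,\beta\ran}\,.$$

\begin{lemma}\label{delta}
The class $\delta$ has the following properties.
\begin{enumerate}
\item[(i)] The restriction of $\delta$ to the diagonal is
$21\,\theta_\beta$.
\item[(ii)] The push-forward of $\delta\cdot R_2$ to the first factor
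vanishes. The same holds with the factors exchanged.
\item[(iii)] If $\alpha+\alpha'=\beta$ on a fiber, then
$$\int_{\alpha\times\alpha}\delta=-r(\alpha)\,,\qquad
\int_{\alpha\times\alpha'}\delta=r(\alpha)\,.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the self-intersection formula. The push-forwards of
$1,\tb,\tb^2,\tb^3$ to $T'$ are $0,0,\lan\beta,\beta\ran,0$. Hence, the
push-forwards of $\delta$ and $\delta\cdot\tb_2$ to the first factor
are $1-1$ and $\tb-\tb$. Part (ii) then follows from \eqref{Rclass}.
On a fiber, $\delta$ is the intersection pairing of the projections to
$\beta^\perp$. The projections of $\alpha$ and $\alpha'$ are opposite
and have square $-r(\alpha)$, which yields (iii).
\end{proof}

\subsection{Proof of Proposition \ref{cycle}}
The boundary points $(12|34)$ and $(13|24)$ of $\Mbar_{0,4}$ are
linearly equivalent. We intersect their pull-backs with $\phi_4^*\zeta$
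and integrate
$$(\ev_1\times\ev_2)^*\delta\cdot\ev_3^*\tb\cdot\ev_4^*\tb\,.$$

Each pull-back has three parts. In two of them, one side of the
distinguished node is contracted. These are the loci where two markings
collide, and the cycle is $\phi_3^*\zeta$. In the third, neither side
is contracted. The cycle is then obtained from $\iota^!\zeta$ by
letting each marking run over its prescribed side.

Consider first $(12|34)$. By \eqref{push} and Lemma \ref{delta}(i), the
collision of 1 and 2 contributes
$$21\,\lan\beta,\beta\ran^2\int_R\theta_\beta\,.$$
The collision of 3 and 4 contributes 0 by Lemma \ref{delta}(ii). The
third part contributes $-\int_{\iota^!\zeta}r\,d'^{\,2}$ by Lemma
\ref{delta}(iii).

For $(13|24)$, both collisions contribute 0 by Lemma \ref{delta}(ii),
since one of the two arguments of $\delta$ carries no other insertion.
The third part contributes $\int_{\iota^!\zeta}r\,dd'$.

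Using $d+d'=\lan\beta,\beta\ran$, we obtain
$$21\,\lan\beta,\beta\ran^2\int_R\theta_\beta=
\lan\beta,\beta\ran\int_{\iota^!\zeta}r\,d'\,.$$
Exchanging the two sides of the node preserves $\iota^!\zeta$ and $r$.
So $d'$ may be replaced by $\lan\beta,\beta\ran/2$ in the last
integral. \qed

\subsection{Proof of Theorem \ref{local}}
For the family of stable maps associated to $C$, we have
$R=\overline C$. The general domain is nonsingular, so
$\iota^!\zeta$ is the sum of the nodes $\nu$, each taken with both
orderings and with multiplicity $\tau(\nu)$. Theorem \ref{local} is now
a special case of Proposition \ref{cycle}. \qed

\section{Reduced classes}\label{redd}

\subsection{Weights}\label{weights}
The moduli space $M$ carries a reduced class
$$[M]^{\red}\in A_1(M)_\QQ$$
which specializes to the reduced class of every fiber \cite{MP,PY}.

Let $\mathbb{P}\to T$ be the bundle of complete linear systems of class
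$\beta$. Taking the image cycle defines a morphism $M\to\mathbb{P}$.
Since complex $K3$ surfaces are not uniruled, the image is finite over
$T$. The push-forward of $[M]^{\red}$ is therefore a combination of
curves dominating $T$. By definition, $w(C)$ is the coefficient of the
curve through $C$. The weights add up to $n_\beta$, and
\begin{equation}\label{mean}
n_\beta\,\mathsf{h}(\beta)=
\int_{\phi_1^*[M]^{\red}}\ev^*\theta_\beta\,.
\end{equation}

\begin{lemma}\label{pos}
If $\beta$ is primitive, then $w(C)\geq0$.
\end{lemma}

\begin{proof}
Specialize $C$ to a divisor $C_t$ on a general fiber $X_t$. Then $w(C)$
is the degree of the reduced class on the open and closed locus of maps
with image cycle $C_t$. Deform $(X_t,\beta)$ to a nearby surface with
Picard group $\mathbb{Z}\beta$. By deformation invariance, $w(C)$ is
the degree of the reduced class on the locus of maps to the new surface
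with image close to $C_t$. On the new surface, every genus 0 stable map
of class $\beta$ is the normalization of an integral curve. The moduli
space has the expected dimension 0, so the reduced class is effective.
\end{proof}

\subsection{Proof of Theorem \ref{exact}}
The space $\mathsf{N}$ is a disjoint union of parts
$\mathsf{N}_\alpha$ indexed by the class $\alpha\in\cA$ of the first
side. We use the splitting formula for reduced classes in families
\cite{PY}: if $\alpha$ is not proportional to $\beta$, then
\begin{equation}\label{split}
\deg\Big(\iota^![M]^{\red}\big|_{\mathsf{N}_\alpha}\Big)=
e(\alpha)\,\lan\alpha,\alpha'\ran\,n_\alpha n_{\alpha'}\,.
\end{equation}

We recall the origin of the factors. Let $U$ be the Kuranishi space of
a fiber, and let $U_\gamma\subset U$ be the nonsingular divisor on
which $\gamma$ stays of type $(1,1)$. The reduced class over $U_\gamma$
is the ordinary virtual class over $U$. By the ordinary splitting
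axiom, the boundary class pushes forward to
$$\lan\alpha,\alpha'\ran\,n_\alpha n_{\alpha'}\,
[U_\alpha\cap U_{\alpha'}]\,.$$
The locus $U_\alpha\cap U_{\alpha'}$ is cut out of $U_\beta$ by the
period of $\alpha$, a section of the dual of the Hodge bundle.
Restriction to $T$ gives the order of vanishing in type (i) and the
excess degree $-\lambda$ in type (ii).

Now apply Proposition \ref{cycle} to $[M]^{\red}$. Classes proportional
to $\beta$ have $r=0$ and do not contribute. Theorem \ref{exact}
follows from \eqref{mean} and \eqref{split}. \qed

\subsection{A pencil of quartics}
The following check is not needed later. Take a general pencil of
quartic surfaces, and let $\beta$ be the hyperplane class $H$. We
obtain a smooth family over the double cover branched at the 108 nodal
fibers. All numbers below are divided by 2, so that they refer to the
original pencil.

We have $H^3=1$ and $c_2\cdot H=22$, so
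$21\,\theta_H\cdot H=\frac{87}4$. There are 3200 rational plane
sections on each general fiber. Their planes trace a curve of some
degree $\mu$ in the dual projective space, and
$$21\,n_H\,\mathsf{h}(H)=3200\cdot\tfrac{87}{4}+21\mu\,.$$
The pencil contains 320 lines and 2508 pairs of coplanar conics
\cite{MP}. The exceptional curves over the nodes have total
multiplicity 54. By Theorem \ref{exact},
$$21\,n_H\,\mathsf{h}(H)=320\cdot\tfrac94\cdot3\cdot24
+2508\cdot3\cdot4+54\cdot2\cdot2\cdot324=151920\,.$$
Hence $\mu=3920$.

On the other hand, the node polynomial of \cite{KP} gives 4240 for the
degree of the locus of planes cutting some member of the pencil in a
curve with three nodes. The pencils of planes through the lines account
for 320, and $4240-320=3920$.

\section{Modular forms}\label{modd}

\subsection{Notation}
From now on, implied constants depend only on the family and on $K$.
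Let
$$b=|\beta|,\qquad\omega=\beta/b\in K,\qquad
c=2\sqrt2\,\pi,\qquad A=2^{25/4}\,.$$
For $\alpha\in\cA$, we write
$$x=\lan\alpha,\omega\ran,\qquad y=b-x,\qquad r=r(\alpha)\,.$$
With $\alpha'=\beta-\alpha$ as before,
\begin{equation}\label{norms}
\lan\alpha,\alpha\ran=x^2-r,\qquad
\lan\alpha',\alpha'\ran=y^2-r,\qquad
\lan\alpha,\alpha'\ran=xy+r\,.
\end{equation}
If $\alpha$ is effective, then $x\geq0$.

\subsection{Yau-Zaslow numbers}
By Rademacher's expansion \cite{RZ},
$$N(2j)=2^{-1/2}j^{-27/4}e^{4\pi\sqrt j}\big(1+O(j^{-1/2})\big)\,.$$
The terms with $k\geq2$ in \eqref{yz} are exponentially smaller. So for
effective $\alpha$ with $\lan\alpha,\alpha\ran=s^2>0$,
\begin{equation}\label{asym}
n_\alpha=A\,s^{-27/2}e^{cs}\big(1+O(s^{-1})\big)\,.
\end{equation}

A class $\alpha$ is {\em exceptional} if $n_\alpha\neq0$ and
$\lan\alpha,\alpha\ran<-2$. By \eqref{yz}, an exceptional class is of
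the form $k\gamma$ with $k\geq2$ and $\lan\gamma,\gamma\ran=-2$, and
then $n_\alpha=k^{-3}$.

\begin{lemma}\label{upper}
If $n_\alpha\neq0$ and $\alpha$ is not exceptional, then
$r\leq x^2+2$ and
$$n_\alpha\ll(1+x)^{-27/2}\exp\Big(cx-\frac{cr}{4(1+x)}\Big)\,.$$
\end{lemma}

\begin{proof}
The first claim is immediate from \eqref{norms}. Let $s\geq0$ satisfy
$s^2=\max(x^2-r,0)$. By \eqref{yz} and \eqref{asym},
$$n_\alpha\ll(1+s)^{-27/2}e^{cs}\,.$$
Since $\frac{1+x}{1+s}\leq1+(x-s)$, the right side is
$$\ll(1+x)^{-27/2}\,e^{cx}\,e^{-c(x-s)/2}\,.$$
Finally,
$$x-s\geq\frac r{2(1+x)}-1\,.$$
For $r\leq x^2$, the inequality follows from $(x-s)(x+s)=r$. The only
other case is $r=x^2+2$ and $s=0$, where the inequality is clear.
\end{proof}

\subsection{Noether-Lefschetz numbers}
Let
$$D=|\Lambda^\vee/\Lambda|,\qquad\kappa=\frac{22-\rho}2\,.$$
Every $\alpha\in\cA$ is the sum of a vector $v\in\Lambda^\vee$ and a
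class orthogonal to $\Lambda$ of square $-p\leq0$. Write
$$v=x\omega+v^\perp,\qquad\lan v^\perp,v^\perp\ran=-\ell\leq0\,.$$
Then $r=\ell+p$. The forms $x^2+\ell$ on $\Lambda_\RR$ are positive
definite and uniformly equivalent as $\omega$ varies in $K$. For each
of them, $\Lambda^\vee$ has covolume $D^{-1/2}$.

Let $a(v,p)$ be the sum of $e(\alpha)$ over all $\alpha\in\cA$ with
given $v$ and $p$. It depends only on $v$ modulo $\Lambda$. We have
$a(v,p)\geq0$ for $p>0$, while $a(v,0)$ is $-\lambda$ for
$v\in\Lambda$ and 0 otherwise. For $u>0$, let
$$\Theta_v(u)=\sum_{p\geq0}a(v,p)\,e^{-\pi up}\,.$$

By the theorems of Kudla-Millson \cite{KM} and Borcherds \cite{Bo}, in
the form given in \cite{KMPS,MP}, the $\Theta_v(u)$ are the values at
$iu$ of the components of a holomorphic modular form of weight
$\kappa$ for the Weil representation attached to
$\Lambda^\vee/\Lambda$. We will use only the transformation
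\begin{equation}\label{Strans}
\Theta_v(u)=\xi\,D^{-1/2}u^{-\kappa}
\sum_{v'\in\Lambda^\vee/\Lambda}
e^{2\pi i\lan v,v'\ran}\,\Theta_{v'}(1/u)\,,
\end{equation}
where $\xi$ is a root of unity.

\begin{lemma}\label{theta}
There is $\eta>0$ such that, for $0<u\leq2$,
$$\Theta_v(u)=\lambda D^{-1/2}u^{-\kappa}+E_v(u)\,,$$
where $E_v$ and its derivative are $O(e^{-\eta/u})$.
\end{lemma}

\begin{proof}
The constant term on the right side of \eqref{Strans} gives
$-\xi\lambda D^{-1/2}u^{-\kappa}$. The other terms and their
derivatives decay exponentially as $u\to0$. Since $\Theta_v(u)$ is real
and bounded below by $-\lambda$, we must have $\xi=-1$.
\end{proof}

\begin{lemma}\label{count}
For $x_0\geq0$ and $Z\geq1$,
$$\sum_{\substack{\alpha\in\cA\\x_0\leq x\leq x_0+1}}
|e(\alpha)|\,e^{-r/Z}\ \ll\ Z^{21/2}\,.$$
\end{lemma}

\begin{proof}
For fixed $v$, the sum of $|e(\alpha)|e^{-p/Z}$ is at most
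$$\Theta_v\Big(\frac1{\pi Z}\Big)+2\lambda\ll Z^\kappa\,.$$
The sum of $e^{-\ell/Z}$ over the points of $\Lambda^\vee$ with
$x_0\leq x\leq x_0+1$ is $\ll Z^{(\rho-1)/2}$. The exponents add up to
$21/2$.
\end{proof}

In particular, the classes in such a strip with $r\leq Z$ have total
absolute multiplicity $O(Z^{21/2})$.

\section{Large classes}\label{large}

\subsection{Overview}
We may assume $b$ is large. The sum in Theorem \ref{exact} is symmetric
under $\alpha\mapsto\alpha'$. Hence,
\begin{equation}\label{thesum}
21\,\mathsf{h}(\beta)=\sum_{0\leq x\leq b/2}P(\alpha)\,,\qquad
P(\alpha)=e(\alpha)\,r\,(xy+r)\,
\frac{n_\alpha n_{\alpha'}}{n_\beta}\,,
\end{equation}
where the terms with $x=b/2$ are counted with a factor $\frac12$. We
first show the exceptional classes contribute $O(b)$. The remaining
terms are then replaced by Gaussians in $r$, which can be summed using
Lemma \ref{theta}.

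\subsection{Exceptional classes}
Consider a nonzero term of \eqref{thesum} with $\alpha'$ exceptional.
Then
$$r>y^2+2\geq x^2+2\,,$$
so $\alpha$ is also exceptional and $n_\alpha n_{\alpha'}\leq1$. Write
$\alpha'=k\gamma$. Since $y>0$, the integer $\lan\gamma,\beta\ran$ is
positive. Therefore $k\leq b^2$ and
$$r=y^2+2k^2\ll b^4\,.$$
By Lemma \ref{count}, the sum of all such terms is bounded by a
polynomial in $b$ divided by $n_\beta$, and so is $O(1)$.

Next, suppose $\alpha=k\gamma$ is exceptional and $\alpha'$ is not.
Since $b/2\leq y\leq b$, Lemma \ref{upper} and \eqref{asym} give
$$\frac{n_{\alpha'}}{n_\beta}\ll
\exp\Big(-cx-\frac{cr}{8b}\Big)\,.$$
Let $x_\gamma=\lan\gamma,\omega\ran\geq0$. We have
$$x=kx_\gamma,\qquad r=k^2(x_\gamma^2+2),\qquad
e(\alpha)=e(\gamma),\qquad n_\alpha=k^{-3}\,.$$
Hence,
$$|P(k\gamma)|\ll|e(\gamma)|\,(x_\gamma^2+2)^2\,(bx_\gamma+k)\,
\exp\Big(-ckx_\gamma-\frac{ck^2}{4b}\Big)\,.$$
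We sum over $k\geq2$ using
$$\sum_{k\geq2}x_\gamma e^{-ckx_\gamma}\leq
\frac{e^{-cx_\gamma}}{c}\,,\qquad
\sum_{k\geq2}k\,e^{-ck^2/4b}\ll b\,.$$
The result is $\ll b\,|e(\gamma)|(x_\gamma^2+2)^2e^{-cx_\gamma}$. Since
$r(\gamma)=x_\gamma^2+2$, the sum over $\gamma$ is $O(b)$ by Lemma
\ref{count}.

\subsection{Gaussian approximation}
If neither $\alpha$ nor $\alpha'$ is exceptional, Lemma \ref{upper}
yields
\begin{equation}\label{bound}
|P(\alpha)|\ll b\,|e(\alpha)|\,(1+x)^{-23/2}
\exp\Big(-\frac{2r}{1+x}\Big)\,.
\end{equation}
Here, we have used $xy+r\ll b(1+x)$. We have also used $c/4>2$ to
absorb a factor $r/(1+x)$ into the exponential.

By Lemma \ref{count}, the sum of the right side of \eqref{bound} over a
strip $x_0\leq x\leq x_0+1$ is
\begin{equation}\label{strip}
\ll\frac b{1+x_0}\,.
\end{equation}
So the terms with $x<2$ and the terms with $x=b/2$ contribute $O(b)$.
If we sum only over $r>x^{5/4}$, half of the exponent in \eqref{bound}
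provides an additional factor $O(e^{-x_0^{1/4}/2})$ in \eqref{strip}.
These terms also contribute $O(b)$ in total.

There remain the classes with
$$2\leq x\leq b/2,\qquad r\leq x^{5/4}\,.$$
For these, both $\alpha$ and $\alpha'$ have positive square and are
effective by Riemann-Roch. By \eqref{norms},
$$\lan\alpha,\alpha\ran^{1/2}=x-\frac r{2x}+O(x^{-1/2})\,,\qquad
\lan\alpha',\alpha'\ran^{1/2}=y-\frac r{2y}+O(x^{-1/2})\,.$$
Define
$$z=\frac{xy}b\,,\qquad u=\frac{\sqrt2}z\,.$$
Then $\frac1z=\frac1x+\frac1y$ and $x/2\leq z\leq x$. Applying
\eqref{asym} to $\alpha$, $\alpha'$, and $\beta$, we find
$$P(\alpha)=Q(\alpha)\big(1+O(x^{-1/2})\big)\,,\qquad
Q(\alpha)=A\,b\,z^{-25/2}\,e(\alpha)\,r\,e^{-\pi ur}\,.$$

For $2\leq x\leq b/2$ and all $r\geq0$, the term $Q(\alpha)$ also
satisfies the bound \eqref{bound}. By \eqref{strip}, the relative
errors $O(x^{-1/2})$ add up to $O(b)$. As above, the restriction
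$r\leq x^{5/4}$ can be dropped at a further cost of $O(b)$. We conclude
\begin{equation}\label{Qsum}
21\,\mathsf{h}(\beta)=\sum_{2\leq x\leq b/2}Q(\alpha)+O(b)\,.
\end{equation}

\subsection{Proof of Theorem \ref{main}}
The quantities $z$ and $u$ depend only on $v$. For fixed $v$,
$$\sum_pa(v,p)\,(\ell+p)\,e^{-\pi u(\ell+p)}=
-\frac1\pi\frac{\partial}{\partial u}
\Big(e^{-\pi u\ell}\,\Theta_v(u)\Big)\,.$$
We substitute the expansion of Lemma \ref{theta}. The error $E_v$
decays exponentially in $x$ and contributes $O(b)$ to \eqref{Qsum}.
Hence,
\begin{equation}\label{Gsum}
21\,\mathsf{h}(\beta)=A\,b\,\lambda\,D^{-1/2}
\sum_{\substack{v\in\Lambda^\vee\\2\leq x\leq b/2}}G(v)+O(b)\,,
\end{equation}
where
$$G(v)=z^{-25/2}\Big(\ell+\frac\kappa{\pi u}\Big)
u^{-\kappa}e^{-\pi u\ell}\,.$$

We compare the sum with an integral over $\Lambda_\RR$. Since
$|dz/dx|\leq1$ and $\pi u>4/x$, we have
$$G\ll x^{\kappa-23/2}e^{-\ell/x}\,,\qquad
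|\nabla G|\ll x^{\kappa-12}e^{-\ell/x}\,.$$
After integration over $v^\perp$, the two bounds become $O(x^{-1})$ and
$O(x^{-3/2})$. Tile $\Lambda_\RR$ by translates of a fixed fundamental
domain for $\Lambda^\vee$. By the first bound, the tiles meeting $x=2$
or $x=b/2$ contribute $O(1)$ to both the sum and the integral. By the
second, the oscillations of $G$ on the remaining tiles add up to
$O(1)$. Therefore,
$$D^{-1/2}\sum_vG(v)=\int_2^{b/2}\!\!\int_{\omega^\perp}
G\ dv^\perp dx+O(1)\,.$$

The integral of $e^{-\pi u\ell}$ over $\omega^\perp$ is
$u^{-(\rho-1)/2}$, so
$$\int_{\omega^\perp}G\,dv^\perp=
-\frac{z^{-25/2}}\pi\,\frac d{du}\,u^{-21/2}
=\frac{21}{2\pi}\cdot\frac{2^{-23/4}}z\,.$$
Both $D$ and $\rho$ have disappeared. Finally,
$$\int_2^{b/2}\frac{dx}z=
\int_2^{b/2}\Big(\frac1x+\frac1{b-x}\Big)dx=\log b+O(1)\,.$$
Since $2^{-23/4}A=\sqrt2$, equation \eqref{Gsum} becomes
$$\mathsf{h}(\beta)=\frac{\lambda}{\pi\sqrt2}\,b\log b+O(b)\,,$$
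as claimed. \qed

\subsection{Proof of Corollary \ref{unb}}
Let $K$ be a compact neighborhood of $H/|H|$ among the relatively ample
classes of norm 1. Since $\rho\geq2$, there are primitive classes
$\beta_j\in\Lambda$ with
$$b_j=|\beta_j|\to\infty\,,\qquad\beta_j/b_j\to H/|H|\,.$$

The class $H^2-(2g-2)\theta_{\beta_j}$ has fiber degree 0 and stays in
a bounded subset of $H^4(X,\RR)$. Its integral over a divisor depends
only on the class of the divisor in $\Lambda$, and does so linearly.
Hence,
$$\hgt_H(C)=(2g-2)\hgt(C)+O(b_j)$$
for every divisor $C$ of class $\beta_j$.

By Lemma \ref{pos}, some divisor $C$ of class $\beta_j$ with rational
components has $\hgt(C)\geq\mathsf{h}(\beta_j)$. Its degree is
$(\sqrt{2g-2}+o(1))\,b_j$. By Theorem \ref{main},
$$\frac{\hgt_H(C)}{\deg C}\geq
\Big(\frac{\lambda\sqrt{g-1}}\pi-o(1)\Big)\log b_j\,.$$
Both $\hgt_H$ and $\deg$ are additive, so the same inequality holds for
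some integral component $C_j$ of $C$. The right side tends to infinity,
while there are only finitely many rational curves of each degree.
Therefore $\deg C_j\to\infty$. Since
$\log\deg C_j\leq\log b_j+O(1)$, the Corollary follows. \qed

\begin{thebibliography}{99}

\bibitem{AE} V. Alexeev and P. Engel, {\em Compact moduli of $K3$
surfaces}, Ann. of Math. {\bf 198}, 727--789, 2023.

\bibitem{Au} P. Autissier, {\em Hauteur des correspondances de Hecke},
Bull. Soc. Math. France {\bf 131}, 421--433, 2003.

\bibitem{Be} A. Beauville, {\em Counting rational curves on $K3$
surfaces}, Duke Math. J. {\bf 97}, 99--108, 1999.

\bibitem{BV} A. Beauville and C. Voisin, {\em On the Chow ring of a
$K3$ surface}, J. Alg. Geom. {\bf 13}, 417--426, 2004.

\bibitem{Bo} R. Borcherds, {\em The Gross-Kohnen-Zagier theorem in
higher dimensions}, Duke Math. J. {\bf 97}, 219--233, 1999.

\bibitem{BL} J. Bryan and N. C. Leung, {\em The enumerative geometry of
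$K3$ surfaces and modular forms}, J. AMS {\bf 13}, 371--410, 2000.

\bibitem{CGL} X. Chen, F. Gounelas, and C. Liedtke, {\em Curves on $K3$
surfaces}, Duke Math. J. {\bf 171}, 2022. arXiv:1907.01207.

\bibitem{Co} P. Cohen, {\em On the coefficients of the transformation
polynomials for the elliptic modular function}, Math. Proc. Cambridge
Philos. Soc. {\bf 95}, 389--402, 1984.

\bibitem{KP} S. Kleiman and R. Piene, {\em Node polynomials for
families: methods and applications}, Math. Nachr. {\bf 271}, 69--90,
2004.

\bibitem{KMPS} A. Klemm, D. Maulik, R. Pandharipande, and
E. Scheidegger, {\em Noether-Lefschetz theory and the Yau-Zaslow
conjecture}, J. AMS {\bf 23}, 1013--1040, 2010. arXiv:0807.2477.

\bibitem{KM} S. Kudla and J. Millson, {\em Intersection numbers of
cycles on locally symmetric spaces and Fourier coefficients of
holomorphic modular forms in several complex variables}, Publ. Math.
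IH\'ES {\bf 71}, 121--172, 1990.

\bibitem{MP} D. Maulik and R. Pandharipande, {\em Gromov-Witten theory
and Noether-Lefschetz theory}, Clay Math. Proc. {\bf 18}, 469--507,
2013. arXiv:0705.1653.

\bibitem{MPT} D. Maulik, R. Pandharipande, and R. P. Thomas, {\em
Curves on $K3$ surfaces and modular forms}, with an appendix by
A. Pixton, J. Topol. {\bf 3}, 937--996, 2010. arXiv:1001.2719.

\bibitem{OP} G. Oberdieck and R. Pandharipande, {\em The multiple cover
formula for $K3$ and abelian surfaces}, arXiv:2605.30008.

\bibitem{PT} R. Pandharipande and R. P. Thomas, {\em The
Katz-Klemm-Vafa conjecture for $K3$ surfaces}, Forum Math. Pi {\bf 4},
2016.

\bibitem{PY} R. Pandharipande and Q. Yin, {\em Relations in the
tautological ring of the moduli space of $K3$ surfaces}, J. EMS
{\bf 22}, 213--252, 2020. arXiv:1607.08758.

\bibitem{RZ} H. Rademacher and H. Zuckerman, {\em On the Fourier
coefficients of certain modular forms of positive dimension}, Ann. of
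Math. {\bf 39}, 433--462, 1938.

\bibitem{V} C. Voisin, {\em Chow rings and decomposition theorems for
families of $K3$ surfaces and Calabi-Yau hypersurfaces}, Geom. \& Top.
{\bf 16}, 433--473, 2012.

\bibitem{YZ} S.-T. Yau and E. Zaslow, {\em BPS states, string duality,
and nodal curves on $K3$}, Nucl. Phys. {\bf B471}, 503--512, 1996.

\end{thebibliography}
\end{document}
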